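\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bz}{{\mathbf 0}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tx}{\tilde x}
\newcommand{\tf}{\tilde f}
\newcommand{\tF}{\tilde F}
\DeclareMathOperator{\Pf}{Pf}
\numberwithin{equation}{section}

\begin{document}
\title{Cube recurrence, flat connections and $p$-adic precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many digits can be lost when the cube recurrence, with unit coefficients
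and initial data, is iterated in $p$-adic floating point arithmetic. The recurrence is the
flatness condition of a connection on lozenge tilings, and a rounding error changes the
holonomy by symplectic transvections. We deduce that the loss is at most twice the largest
valuation of a divisor, however long the computation. The same bound holds for the three-term
Gale--Robinson recurrences, and it is attained by Somos-6 and Somos-7. In particular these two
are not Robbins stable, which answers a question of Kedlaya and Propp. We also show that every
positive integer is the optimal constant for some recurrence with the Laurent property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a rational recurrence is iterated with $N$ significant $p$-adic digits, each division by
a multiple of $p$ may destroy some of them, and one expects these losses to add up.
Robbins \cite{Rob} found experimentally that they do not add up in Dodgson condensation.
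He conjectured that the result is correct modulo $p^{N-r}$, where $r$ is the {\it largest}
valuation of a divisor met on the way.

Kedlaya and Propp \cite{KP} named this property Robbins stability, proved it for number
friezes, and asked whether other recurrences with the Laurent property \cite{FZ} share it.
On numerical grounds they proposed the Somos recurrences of orders $4,5,6,7$, and the
recurrence $x_nx_{n+2}=x_{n+1}^2+cx_{n+1}+d$. Buhler and Kedlaya announced a proof for
Somos-4 and Somos-5 \cite{BK}. Caruso, Roe and Vaccon \cite{CRV} gave a stable algorithm for
Somos-4, which adjusts its working precision. The other three candidates have three terms in
their numerators, so they are not exchange relations of ordinary cluster algebras.

Buhler and Kedlaya also considered the weaker bound $N-Cr$, and called $C$ a correction factor.
We quote their lectures \cite{Ked} from memory. They obtained a finite, usually non-optimal,
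factor from the caterpillar lemma of \cite{FZ}, and their experiments on Somos-6 pointed to the
value $C=2$, smaller than the one they could prove. The prediction of this value is theirs.

Here we settle the three remaining candidates. The central result, Theorem \ref{cubethm}, is
that the cube recurrence \cite{FZ,CS} with unit coefficients and unit initial data has
correction factor $2$, on every initial stepped surface. The same then holds for Somos-6,
Somos-7 and all three-term Gale--Robinson recurrences (Corollary \ref{GR}). The factor $2$ is
optimal for both Somos recurrences (Theorem \ref{sharp}), and Robbins stability already fails
for the two classical integer sequences (Example \ref{classical}). The last candidate is stable
for unit initial data. It is the case $k=2$ of a family whose optimal factor is $k-1$
(Theorem \ref{MH}), so no single factor serves all Laurent recurrences.

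The method comes from Di Francesco's solution of the $T$-system \cite{DF}. He attaches an
elementary matrix, or chip, to each lozenge of a stepped surface, in such a way that the
recurrence says that the product of the chips does not depend on the surface. We use such a
connection for a backward error analysis. A rounding error amounts to changing the weights of
two chips, and we show that the altered surface carries an {\it exact} solution close to the
original one. The chips suited to the cube recurrence are the electrical generators of Lam and
Pylyavskyy \cite{LP}, and the exact solutions are the Pfaffian, or spinor, solutions of
Henriques and Speyer \cite{HS}. The new step is Lemma \ref{chip}, which computes the effect of
changing one chip and bounds it in terms of only two values of the solution.

Section 2 sets up the problem and treats a one-dimensional family, where a single conserved
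quantity plays the role of the holonomy. In Section 3 we pass to lozenge tilings. We describe
the connection (Section 3.2), change one chip (Section 3.3), and bound the error along any
sequence of flips (Section 3.4). Section 4 applies this to a cube corner and to its
one-dimensional reductions, and proves optimality. Section 5 lists what is left open.

\section{Rounding errors: the Markov--Hurwitz case}

\subsection{Definitions, initial data, and correction factors}

Throughout, $K$ is a field with a valuation $v:K\to{\mathbb R}\cup\{\infty\}$, such as $\Q_p$.
An element is {\it integral} if $v\geq0$, and a {\it unit} if $v=0$. We write
$x\equiv_\lambda y$ for $v(x-y)\geq\lambda$, and use this notation entrywise for matrices.
We may enlarge $K$ freely. Adjoined indeterminates always carry the Gauss valuation, for which
the valuation of a polynomial is the least valuation of its coefficients.

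For $N>0$, let $G_N$ be the multiplicative group $\{\kappa:\ \kappa\equiv_N1\}$. We write
$x\approx y$ if $x=\kappa y$ for some $\kappa\in G_N$.

In each of our recurrences, a new value is a polynomial in earlier values, divided by one
earlier value, the {\it divisor}. We use the model of $N$-digit floating point arithmetic
of \cite{KP}.

\begin{defn}
An {\it $N$-perturbation} $\tx$ of a solution $x$ is obtained by running the recurrence while
multiplying each initial value, and at each step each monomial of the numerator, by an arbitrary
element of $G_N$. Given a term $\tx_s$, let $r$ be the largest valuation of a computed divisor
used to obtain it or any term on which it depends ($r=0$ if there is none).
The recurrence has {\it correction factor} $C$ if
$$Cr<N\quad\Longrightarrow\quad v(\tx_s-x_s)\geq N-Cr$$
for all $N$, all $N$-perturbations and all $s$. It is {\it Robbins stable} if it has correction
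factor $1$.
\end{defn}

As in \cite{KP}, we assume that $x$ and $\tx$ exist, that is, that no divisor vanishes.
An error in the divisor can be absorbed in the numerator. The definition in \cite{KP} contains
a further term $\min(0,v(x_s))$, which is zero for all solutions considered here.

\subsection{Solution via a conserved quantity}

Fix $k\geq2$ and integral $c,d$, and consider
\begin{equation}\label{mh}
x_nx_{n+k}=P_n,\qquad P_n=d+\sum_{i=1}^{k-1}(x_{n+i}^2+c\,x_{n+i}),
\end{equation}
with initial data $x_0,\dots,x_{k-1}$. This recurrence of Markov--Hurwitz type has the Laurent
property \cite{FZ,ACH}. Set
$$Q_n=x_n\cdots x_{n+k-1},\qquad \Pi_n=x_{n+1}\cdots x_{n+k-1},\qquad
H_n=\frac{x_n^2+cx_n+P_n}{Q_n}.$$
The quantity $H_n$ is constant on solutions. For other sequences we can follow its drift exactly.

\begin{lemma}\label{drift}
Let $x_0,x_1,\dots$ be indeterminates and put $\eta_n=x_nx_{n+k}-P_n$. Then
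\begin{equation}\label{drifteq}
x_{n+k}=H_0\Pi_n-x_n-c+\frac{\eta_n}{x_n}
+\sum_{m=0}^{n-1}\eta_m\left(\frac{\Pi_n}{Q_m}-\frac{\Pi_n}{Q_{m+1}}\right).
\end{equation}
\end{lemma}
\begin{proof}
The numerator of $H_{n+1}$ equals $x_{n+k}^2+cx_{n+k}+P_n$. Hence
$$H_n\Pi_n=x_n+x_{n+k}+c-\frac{\eta_n}{x_n},\qquad
H_{n+1}\Pi_n=x_n+x_{n+k}+c-\frac{\eta_n}{x_{n+k}}.$$
Subtracting gives $H_{n+1}-H_n=\eta_n(Q_n^{-1}-Q_{n+1}^{-1})$. We sum these differences and
substitute in the first equation.
\end{proof}

For $m\leq n$, the denominator of $\Pi_n/Q_m$ in lowest terms is
\begin{equation}\label{denom}
x_mx_{m+1}\cdots x_{\min(n,m+k-1)}.
\end{equation}
So \eqref{drifteq} may be evaluated whenever the initial data and $x_0,\dots,x_n$ are nonzero.

\subsection{The correction factor}

\begin{thm}\label{MH}
For unit initial data, the recurrence \eqref{mh} has correction factor $k-1$. No smaller factor
is valid for all integral $c,d$ and all unit initial data. In particular
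$x_nx_{n+2}=x_{n+1}^2+cx_{n+1}+d$ is Robbins stable for unit initial data.
\end{thm}
\begin{proof}
By Lemma \ref{drift}, the exact solution satisfies $x_{n+k}=H_0\Pi_n-x_n-c$, so it is integral.
Fix $s$ with $\lambda=N-(k-1)r>0$. The divisors are $\tx_0,\dots,\tx_{s-k}$.
Let $n+k\leq s$, and assume inductively that $\tx_t\equiv_\lambda x_t$ for $t<n+k$, so that
these $\tx_t$ are integral. We apply \eqref{drifteq} to $\tx$. Since $\tilde H_0\equiv_NH_0$,
it suffices to show that each term containing an $\tilde\eta$ has valuation at least $\lambda$.

For $m\leq n$, $\tilde\eta_m$ is a combination of the monomials of $\tilde P_m$ with
coefficients of valuation at least $N$. This takes care of $\tilde\eta_n/\tx_n$. It also takes
care of $\tilde\eta_m\tilde\Pi_n/\tilde Q_{m'}$, for $m'\in\{m,m+1\}$, when the denominator
\eqref{denom} has fewer than $k$ factors.

Suppose it has $k$ factors $\tx_{m'},\dots,\tx_{m'+k-1}$, and let $\mu$ be their least
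valuation. Then $v(d)\geq\mu$. This is clear if $m'=0$. Otherwise it follows from the perturbed
relation for $\tx_{m'-1}\tx_{m'+k-1}$, in which every term other than the constant one is a
multiple of one of these factors. All monomials of $\tilde P_m$ therefore have valuation at
least $\mu$. So $v(\tilde\eta_m)\geq N+\mu$, while the denominator has valuation at most
$\mu+(k-1)r$. This completes the induction.

For optimality take $K=\Q_p$ with $p\geq5$, and $\tau=p^r$ with $r\geq1$. Choose
$$c=1,\quad d=-2-(k-1)(\tau^2+\tau),\quad x_0=\dots=x_{k-2}=-1-\tau,\quad x_{k-1}=-2 .$$
Then $H_0=0$ and $x_{n+k}=-1-x_n$. In particular $x_k=\dots=x_{2k-2}=\tau$ and $x_{2k-1}=1$.
Let $N>(k-1)r$, and make a single error, replacing $d$ by $(1+p^N)d$ in the computation of
$x_{2k-1}$. Equation \eqref{drifteq} with $n=2k-2$ gives
$$\tx_{3k-2}-x_{3k-2}=-\frac{p^Nd\,\tilde\Pi_{2k-2}}{\tau^{k-1}}
\left(\frac12+\frac1{\tx_{2k-1}}\right).$$
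By the first part, $\tilde\Pi_{2k-2}$ is a unit and $\tx_{2k-1}\equiv1$ mod $p$. So the error
has valuation exactly $N-(k-1)r$.
\end{proof}

\begin{example}\label{nonunit}
Some hypothesis on the initial data is needed. Take $k=2$, $c=1$, $d=-p$ and the constant
solution $x_n=p$. Write $\tx_n=p+\delta_n$, with $\delta_0=0$, $\delta_1=p^{N+1}$, and no
further error. Then
$$(p+\delta_n)\,\delta_{n+2}=(1+2p+\delta_{n+1})\,\delta_{n+1}-p\,\delta_n,$$
so $v(\delta_n)=N+2-n$ for $1\leq n\leq N+2$. At $s=N+2$ the error is a unit, although $r=1$.
Here there is no correction factor at all.
\end{example}

\section{Rounding errors: the cube recurrence on lozenge tilings}

\subsection{Definitions, tilings, and sweeps}

Fix $m$ unit vectors in the plane, pointing strictly upward and numbered $1,\dots,m$ from left
to right, with repetitions allowed. Their Minkowski sum is a polygon. We consider its
edge-to-edge tilings by lozenges spanned by two of the vectors. Label the edges of the left
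boundary $1,\dots,m$ from the bottom, and give opposite sides of each lozenge the same label.
A vertex is named by the set $T\subset\{1,\dots,m\}$ of the labels on an upward path that joins
it to the bottom vertex $\emptyset$ (see \cite{El,HS}).

We abbreviate $S\cup\{k\}$ to $Sk$, and so on. The lozenge $(S;k,l)$, where $k<l$ and
$k,l\notin S$, has bottom vertex $S$, left vertex $Sk$, right vertex $Sl$ and top vertex $Skl$.
For $j<k<l$ outside $S$, the hexagon with vertices $S,Sj,Sjk,Sjkl,Skl,Sl$ has two tilings:
\begin{equation}\label{hex}
\begin{aligned}
&(S;j,k),\ (Sk;j,l),\ (S;k,l),&&\text{with center }Sk;\\
&(Sj;k,l),\ (S;j,l),\ (Sl;j,k),&&\text{with center }Sjl.
\end{aligned}
\end{equation}
A {\it flip} replaces either one by the other. Given values $F_T$ at the vertices of a tiling,
the value at the new center is defined by
\begin{equation}\label{cube}
F_{Sk}F_{Sjl}=F_{Sj}F_{Skl}+F_{Sl}F_{Sjk}-F_SF_{Sjkl}.
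\end{equation}
This is the multidimensional cube recurrence of \cite{HS}, whose signs are all positive after
the substitution $F_T\mapsto(-1)^{\binom{|T|}{3}}F_T$.

\begin{defn}\label{leftright}
A set $T$ is {\it left} of the lozenge $(S;k,l)$ if every element of $T\setminus S$ is smaller
than every element of $Skl\setminus T$. It is {\it right} of the lozenge if every element of
$T\setminus S$ is larger than every element of $Skl\setminus T$.
\end{defn}

This is a form of the strong separation of \cite{LZ}. The next lemma is standard
\cite{El,LZ}, and we include its short proof.

\begin{lemma}\label{sweep}
Every tiling can be swept from its left boundary to its right boundary by an upward path that
crosses one lozenge at a time. The vertices visited before a lozenge is crossed are left of it,
and those visited afterwards are right of it.
\end{lemma}
\begin{proof}
On a path other than the right boundary, take a maximal run of edges not on that boundary.
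Each is the lower left or the upper left side of the lozenge to its right. The left vertex of a
lozenge is never on the right boundary, so the first edge is a lower side and the last is an
upper side. Hence some lower side is followed by an upper side. The two lozenges have the same
left vertex, so they overlap and are equal. We move the path across this lozenge.

Each path lists the labels in some order, and its vertices are the initial segments of the
list. Crossing $(S;k,l)$ turns the adjacent pair $k,l$ into $l,k$. So a pair of labels can only
pass from increasing to decreasing order. Let $T$ be a vertex, $j\in T\setminus S$ and
$i\in Skl\setminus T$. On a path through $T$, $j$ precedes $i$. Just before the crossing, $i$
precedes $j$, unless $(j,i)=(k,l)$. If $T$ is visited before the crossing, it follows that
$j<i$. Just after the crossing, $i$ precedes $j$, unless $(j,i)=(l,k)$. If $T$ is visited
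afterwards, it follows that $j>i$.
\end{proof}

\subsection{Flat connection and Pfaffian solution}

To the lozenge $(S;k,l)$ we attach the chip
\begin{equation}\label{chipdef}
V_i(c)=I+c\,(E_{i,i+1}-E_{i,i-1}),\qquad i=|S|+1,\qquad c=\frac{F_SF_{Skl}}{F_{Sk}F_{Sl}},
\end{equation}
where the $E_{ij}$, $0\leq i,j\leq m$, are matrix units. We call $c$ its weight. The following
lemma is the electrical braid relation of \cite{LP} in vertex variables. It is the counterpart
of \cite[Lemma 4.1]{DF}.

\begin{lemma}\label{yb}
Let $a,b,c$ and $a',b',c'$ be the weights of the lozenges in the two lines of \eqref{hex}, for
nonzero values $F_T$, and let $i=|S|+1$. Then
$$V_i(c)V_{i+1}(b)V_i(a)=V_{i+1}(c')V_i(b')V_{i+1}(a')$$
if and only if \eqref{cube} holds.
\end{lemma}
\begin{proof}
Write $V_i(c)=I+cX$ and $V_{i+1}(c)=I+cY$. Then $X^2=Y^2=0$, $XYX=-X$ and $YXY=-Y$, so the two
sides are
\begin{align*}
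&I+(a+c-abc)X+bY+bc\,XY+ab\,YX,\\
&I+b'X+(a'+c'-a'b'c')Y+a'b'\,XY+b'c'\,YX.
\end{align*}
By \eqref{chipdef} we always have $a'b'=bc$ and $b'c'=ab$. Equality of the $(i,i-1)$ entries
reads $b'=a+c-abc$, which is \eqref{cube}. It implies $a'+c'-a'b'c'=b(a+c-abc)/b'=b$.
\end{proof}

We now describe exact solutions, together with a horizontal section of this connection.
Let $\omega$ be an alternating form on the space $W$ with basis $e_0,e_1,\dots,e_m$. Call it
integral if all $\omega(e_i,e_j)$ are integral. For a set $A$ of even size, $\Pf(A)$ is the
Pfaffian of $(\omega(e_i,e_j))_{i,j\in A}$, with indices in increasing order, and
$\Pf(\emptyset)=1$. For $T\subset\{1,\dots,m\}$, exactly one of $T$ and $T\cup\{0\}$ has even
size. Let $F_T(\omega)$ be its Pfaffian. Write the other set as $T^\circ=\{i_1<i_2<\cdots\}$,
and, when $F_T(\omega)\neq0$, put
\begin{equation}\label{psidef}
\psi_T=\frac1{F_T(\omega)}\sum_t(-1)^{t-1}\Pf(T^\circ\setminus i_t)\,e_{i_t}\ \in W.
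\end{equation}

\begin{lemma}\label{pfaff}
The values $F_T=F_T(\omega)$ satisfy \eqref{cube}. Whenever the vectors below are defined,
they have the following properties.
\begin{itemize}
\item[(i)] The $e_0$-coordinate of $\psi_T$ is $1$ for $|T|$ even and $0$ for $|T|$ odd.
\item[(ii)] $\omega(\psi_T,e_i)=0$ for $i\in T$. Also $\omega(\psi_T,e_0)$ is $0$ for $|T|$ even
and $-1$ for $|T|$ odd.
\item[(iii)] For a lozenge $(S;k,l)$ of weight $c$,
\begin{equation}\label{moutard}
\psi_{Sl}-\psi_{Sk}=c\,(\psi_{Skl}-\psi_S).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We use the following classical identity \cite{DW}. If $A,B$ have odd size and symmetric
difference $A\triangle B=\{j_1<j_2<\cdots\}$, then
$\sum_t(-1)^t\Pf(A\triangle j_t)\Pf(B\triangle j_t)=0$.
Taking $(A,B)=(S0,Sjkl)$ for $|S|$ even, and $(A,B)=(S,S0jkl)$ for $|S|$ odd, gives \eqref{cube}.

Property (i) is read off \eqref{psidef}. Given a linear form $h$ on $W$, adjoin a last index
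$*$ with $\omega(e_i,e_*)=h(e_i)$. Expanding along this index gives
$$F_{T*}=\Pf(T^\circ*)=F_T\,h(\psi_T).$$
Take $h=\omega(\,\cdot\,,e_i)$. If $i\in T^\circ$, this Pfaffian has a repeated index and
vanishes. If $i=0$ and $|T|$ is odd, it equals $-F_T$. This proves (ii).
Finally, \eqref{cube} for the indices $k<l<*$ reads
$$F_{Sl}F_{Sk*}=F_{Sk}F_{Sl*}+F_{S*}F_{Skl}-F_SF_{Skl*}.$$
Dividing by $F_{Sk}F_{Sl}$ and letting $h$ vary gives (iii).
\end{proof}

Relation \eqref{moutard} is the discrete Moutard equation \cite{NS}. It says that the column of
the $m+1$ vectors $\psi_T$ along a path is multiplied by the chip $V_i(c)$ when the path
crosses a lozenge.

\subsection{Changing the weight of one chip}

If the weight of one chip is changed, the section to the right of it is moved by a transvection
that preserves $\omega$. We split this transvection into triangular factors, as in the dressing
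method of soliton theory, and obtain a new Pfaffian solution. Below, $[\,\cdot\,]$ equals $1$ if
the enclosed statement is true and $0$ otherwise.

\begin{lemma}\label{chip}
Let $\omega$ be integral, and let $(S;k,l)$ be a lozenge whose four values $F_T=F_T(\omega)$ are
nonzero. Let $\delta$ be the maximum of $v(F_T)+v(F_{T'})$ over its four sides $TT'$.
Let $\kappa$ be a unit with $\lambda=v(\kappa-1)-\delta\geq0$. Then there is an integral
alternating form $\omega'\equiv_\lambda\omega$ such that
\begin{equation}\label{effect}
F_T(\omega')=\begin{cases}
F_T(\omega)&\text{if $T$ is left of the lozenge,}\\
\kappa^{[l\in T]-[k\in T]}\,F_T(\omega)&\text{if $T$ is right of the lozenge.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Put $\epsilon=\kappa^{-1}-1$ and
$$z=\psi_{Skl}-\psi_S=\sum_iz_ie_i,\qquad
\varphi=\epsilon\,\omega(\psi_{Sl}-\psi_{Sk},\,\cdot\,),\qquad \varphi_j=\varphi(e_j).$$
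By \eqref{moutard} we have $\varphi=\epsilon c\,\omega(z,\cdot\,)$. Hence $\varphi(z)=0$, and
the transvection $g(x)=x-\varphi(x)z$ preserves $\omega$.

The vectors $F_T\psi_T$ are integral, and each of $S,Skl$ is joined to each of $Sk,Sl$ by a
side of the lozenge. The definitions of $z$ and $\varphi$ therefore give
\begin{equation}\label{key}
v(z_i\varphi_j)\geq v(\epsilon)-\delta=\lambda\qquad\text{for all }i,j.
\end{equation}
Since $|S|$ and $|Skl|$ have the same parity, Lemma \ref{pfaff} (i) and (ii) give
\begin{equation}\label{support}
z_i=0\ \text{ for }i\notin Skl,\qquad \varphi_j=0\ \text{ for }j\in S\cup\{0\}.
\end{equation}
So $z_j\varphi_j=0$ unless $j\in\{k,l\}$, and $z_l\varphi_l=-z_k\varphi_k$. Moreover, by (ii),
$$z_k\varphi_k=\epsilon\,z_k\,\omega(\psi_{Sl},e_k)=\epsilon\,\omega(\psi_{Sl},z)
=-\epsilon\,\big(\omega(\psi_{Skl},\psi_{Sl})+\omega(\psi_{Sl},\psi_S)\big).$$
By (i) and (ii), $\omega(\psi_{Tj},\psi_T)$ is $-1$ for $|T|$ even and $0$ for $|T|$ odd.
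We conclude that $z_k\varphi_k=\epsilon$ and $z_l\varphi_l=-\epsilon$.

Write $z=z_{<j}+z_{\geq j}$, splitting the coordinates at the index $j$. We have just shown
that $1+\varphi(z_{<j})$ equals $\kappa^{-1}$ for $k<j\leq l$, and equals $1$ otherwise.
Define
$$\mu_j=\frac{\varphi_j}{1+\varphi(z_{<j})},\qquad
g_+e_j=e_j-\mu_jz_{<j},\qquad g_-e_j=e_j+\mu_jz_{\geq j}.$$
Then $\varphi(g_-e_j)=\varphi_j-\mu_j\varphi(z_{<j})=\mu_j$, which means that $g_+=g\,g_-$.
We may thus set
$$\omega'(x,y)=\omega(g_+x,g_+y)=\omega(g_-x,g_-y).$$
By \eqref{key} we have $g_+\equiv_\lambda I$, so $\omega'$ is integral and
$\omega'\equiv_\lambda\omega$.

Both $g_+$ and $g_-$ are triangular and fix $e_0$. The diagonal entries of $g_+$ are all $1$.
Those of $g_-$ are $1+\epsilon=\kappa^{-1}$ at $k$, $1-\kappa\epsilon=\kappa$ at $l$, and $1$
elsewhere. By \eqref{support} and Definition \ref{leftright}, the span of $\{e_j:j\in T\}$ is
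stable under $g_+$ if $T$ is left of the lozenge, and under $g_-$ if $T$ is right of it. The
Pfaffian $F_T$ is multiplied by the determinant of the restriction to this span, which gives
\eqref{effect}.
\end{proof}

\begin{remark}
The connection enters through \eqref{moutard}, which supplies two expressions for the direction
of the transvection. One has poles at the top and bottom vertices of the lozenge, and the other
at the left and right vertices. Using each of them once leaves only two values in every
denominator in \eqref{key}. This is the source of the factor $2$.
\end{remark}

\subsection{Arbitrary initial data and arbitrary flips}

We first use Lemma \ref{chip} to fit the initial data.

\begin{lemma}\label{init}
Assign units $t_T$ to the vertices of a tiling, with $t_\emptyset=1$. Over an extension of $K$
there is an integral $\omega$ with $F_T(\omega)=t_T$ at all these vertices.
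\end{lemma}
\begin{proof}
Start with the form whose entries above the diagonal are indeterminates. All its $F_T$ are
units. Rescale $e_1,\dots,e_m$ in turn by units, to get the required values on the left boundary
$\{1\},\{1,2\},\dots$. Now sweep the tiling, and at the lozenge $(S;k,l)$ apply Lemma \ref{chip}
with $\delta=0$ and $\kappa=t_{Sl}/F_{Sl}(\omega)$. This sets the value at the new vertex $Sl$.
By Lemma \ref{sweep}, the values already set do not change, and all values on the tiling remain
units.
\end{proof}

\begin{thm}\label{flips}
Let $\cT_0,\dots,\cT_s$ be tilings, each obtained from the preceding one by a flip in either
direction. Let $F$ solve \eqref{cube} with unit initial data on $\cT_0$, and let $\tF$ be an
$N$-perturbation. Let $\rho\geq0$ be such that, at each flip,
$v(\tF_T)+v(\tF_{T'})\leq\rho$ for every side $TT'$ of the three lozenges removed.
If $\rho<N$, then
$$v(\tF_T-F_T)\geq N-\rho\qquad\text{at every vertex $T$ of }\cT_s.$$
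\end{thm}
\begin{proof}
By homogeneity we may assume $F_\emptyset=1$. Let $\omega_0$ be given by Lemma \ref{init}.
By Lemma \ref{pfaff}, the exact solution is $F_T(\omega_0)$ on all the tilings. We construct
integral forms $\omega_i$ such that
\begin{equation}\label{shadow}
\omega_i\equiv_{N-\rho}\omega_0,\qquad\quad
\tF_T\approx F_T(\omega_i)\ \text{ at every vertex $T$ of }\cT_i.
\end{equation}
The case $i=s$ proves the theorem, since Pfaffians are polynomials with integer coefficients.

For $i=0$, \eqref{shadow} holds by definition. Assume it for $i$. Let the next flip take place
in the hexagon \eqref{hex}, with old center $O$ and new center $O'$. Put
$$A=F_{Sj}F_{Skl},\qquad B=F_{Sl}F_{Sjk},\qquad C=F_SF_{Sjkl},$$
evaluated at $\omega_i$. Combining the new rounding errors with the factors hidden in
$\approx$, we find $\alpha,\beta,\gamma\in G_N$ such that
$$\tF_{O'}\,F_O(\omega_i)=\gamma\,(\alpha A+\beta B-C).$$

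In either line of \eqref{hex}, one lozenge has labels $j,k$ and one has labels $k,l$. The
vertices $S,Sj,Sjk,Sjkl$ are left of both, and $Sl,Skl$ are right of both. Apply
Lemma \ref{chip} to the first of these lozenges with $\kappa=\alpha$. Among the six values on
the boundary of the hexagon, this multiplies $F_{Skl}$ by $\alpha$ and fixes the rest. Then
apply it to the second with $\kappa=\beta$. Among the six, this multiplies $F_{Sl}$ by $\beta$
and fixes the rest.

By Lemma \ref{sweep}, each application multiplies every value on $\cT_i$ by an element of
$G_N$. So these values remain $\approx\tF_T$, and $\delta\leq\rho$ both times. The resulting
form $\omega_{i+1}$ is therefore integral, and $\omega_{i+1}\equiv_{N-\rho}\omega_i$.
Its Pfaffians satisfy \eqref{cube}, that is,
$$F_{O'}(\omega_{i+1})\,F_O(\omega_{i+1})=\alpha A+\beta B-C.$$
Since $F_O(\omega_{i+1})\approx F_O(\omega_i)\neq0$, we get
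$\tF_{O'}\approx F_{O'}(\omega_{i+1})$. This is \eqref{shadow} for $i+1$.
\end{proof}

\section{Cube corners and Somos sequences}

\subsection{The cube recurrence in a corner}

Let $\bu_1,\bu_2,\bu_3$ be the standard basis of $\Z^3$, and $\bu=\bu_1+\bu_2+\bu_3$.
We order $\Z^3$ coordinatewise. The cube recurrence with coefficients $a_1,a_2,a_3$ is
\begin{equation}\label{cube3}
f(\bn)\,f(\bn-\bu)=\sum_{i=1}^3a_i\,f(\bn-\bu_i)\,f(\bn-\bu+\bu_i).
\end{equation}
After a translation, the value to be computed is $f(\bz)$, and only the sites $\bn\leq\bz$
matter. The computed sites form a finite nonempty set $D$ such that $\bn\in D$ and
$\bn\leq\bn'\leq\bz$ imply $\bn'\in D$. The values at the other sites are initial data.
The initial stepped surface is obtained from the corner $\{\bn\leq\bz\}$ by removing the unit
cubes whose top vertices lie in $D$.

\begin{lemma}\label{edges}
Let the $a_i$ and the initial data be units, and let $\tf$ be an $N$-perturbation of $f$.
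Suppose that $0\leq\rho<N$, and that $v(\tf(\bn))+v(\tf(\bn-\bu_i))\leq\rho$ for all $i$ and all
$\bn\leq\bz$ with $\bn\neq\bz$. Then $v(\tf(\bz)-f(\bz))\geq N-\rho$.
\end{lemma}
\begin{proof}
After adjoining a square root, choose units $q_i$ with $q_2q_3=a_1$, $q_1q_3=-a_2$ and
$q_1q_2=a_3$. Dividing $f(\bn)$ and $\tf(\bn)$ by $q_1^{n_2n_3}q_2^{n_1n_3}q_3^{n_1n_2}$
reduces us to the coefficients $(1,-1,1)$.

Choose $L$ with $D\subset\{1-L,\dots,0\}^3$. In Section 3.1 take three directions, each repeated
$L$ times, so that the polygon is a hexagon. Parallel edges are never exchanged in a sweep.
Hence a vertex consists of the first $b_1,b_2,b_3$ labels of the three directions, and we
identify it with the site $(b_1-L,\,-b_2,\,b_3-L)$. This is the usual correspondence between
lozenge tilings of the hexagon and stepped surfaces in the box $[-L,0]^3$. The flip
$Sk\to Sjl$ adds a unit cube. If its top vertex $Sjl$ is $\bn$, then $Sk=\bn-\bu$, and
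$Sl,\,Sjkl,\,Sj$ are $\bn-\bu_1,\,\bn-\bu_2,\,\bn-\bu_3$. So \eqref{cube} is \eqref{cube3}.

We put back the removed cubes in an order compatible with $\leq$. The origin is not a vertex of
any lozenge that is removed in this process, so Theorem \ref{flips} applies.
\end{proof}

This bound still involves the values on the three faces of the corner. These are never
divisors, and their valuations may be arbitrarily large. We remove them from the bound by making
the initial data on the faces generic.

\begin{thm}\label{cubethm}
The cube recurrence \eqref{cube3}, with unit coefficients and unit initial data on any stepped
surface, has correction factor $2$. That is, let $r=\max_{\bn\in D}v(\tf(\bn-\bu))$.
If $2r<N$, then
$$v(\tf(\bz)-f(\bz))\geq N-2r.$$
\end{thm}
\begin{proof}
Call a site {\it inner} if $\bn\leq-\bu$, and {\it outer} otherwise. All divisors sit at inner
sites, and inner values depend only on inner initial data. Replace the initial value at each
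outer site $\bm\notin D$ by an indeterminate $X_\bm$, and keep all the factors from $G_N$ that
define $\tf$. The divisors, and hence $r$, are unchanged. The values of $f$ and $\tf$ become
polynomials in the $X_\bm$. Specializing the $X_\bm$ to units cannot lower the valuation of a
polynomial, so it suffices to prove the theorem for the new data. By Lemma \ref{edges}, we need
only show that
$$v(\tf(\bn))\leq r\qquad\text{for all }\bn\leq\bz,\ \bn\neq\bz.$$

The first divisor is a unit, so $r\geq0$. This settles the sites outside $D$. If $\bn\in D$ is
inner, then $\bn+\bu\in D$, so $\tf(\bn)$ is a divisor.

Let $\bn\in D$ be outer and nonzero. Permuting the axes, we may assume $n_1=0$ and $n_2<0$.
Let $\bm$ be the first site outside $D$ in the sequence $\bn,\bn-\bu_2,\bn-2\bu_2,\dots$.
A value can depend on $X_\bm$ only if its site is $\geq\bm$. Consider the step that computes
$\tf(\bq)$, where $\bq=\bm+t\bu_2\leq\bn$ and $t\geq1$. Of its seven inputs, only $\bq-\bu_2$ is
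$\geq\bm$. By induction on $t$, the value $\tf(\bq)$ has degree one in $X_\bm$, and its leading
coefficient $\sigma(\bq)$ satisfies
$$\sigma(\bm)\approx1,\qquad
\sigma(\bq)\approx a_2\,\sigma(\bq-\bu_2)\,
\frac{\tf(\bq-\bu_1-\bu_3)}{\tf(\bq-\bu_2-\bu_1-\bu_3)}.$$
The product telescopes, so $\sigma(\bn)$ is a unit times
$\tf(\bn-\bu_1-\bu_3)/\tf(\bm-\bu_1-\bu_3)$. The denominator is an initial value, hence a unit.
The numerator is the divisor used at the site $\bn+\bu_2\in D$. For the Gauss valuation we
obtain $v(\tf(\bn))\leq v(\sigma(\bn))\leq r$, as required.
\end{proof}

\subsection{Gale--Robinson sequences}

Let $k_1,k_2,k_3$ be positive integers with sum $k$. The three-term Gale--Robinson recurrence is
\begin{equation}\label{gr}
x_nx_{n+k}=\sum_{i=1}^3a_i\,x_{n+k_i}\,x_{n+k-k_i}.
\end{equation}
The choices $(k_1,k_2,k_3)=(1,2,3)$ and $(1,2,4)$ give Somos-6 and Somos-7. We lift
\eqref{gr} to $\Z^3$ as in \cite{FZ}.

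\begin{cor}\label{GR}
If $a_1,a_2,a_3$ and $x_0,\dots,x_{k-1}$ are units, then \eqref{gr} has correction factor $2$.
Moreover, for $s\geq k$ we have $v(\tx_s-x_s)\geq N-\rho$ whenever
$$\rho:=\max\{v(\tx_t)+v(\tx_{t+k_i})\ :\ i=1,2,3,\ \ 0\leq t<s-k_i\}<N.$$
\end{cor}
\begin{proof}
For $s\geq k$, put $\ell(\bn)=s+k_1n_1+k_2n_2+k_3n_3$ and $D=\{\bn\leq\bz:\ \ell(\bn)\geq k\}$.
Set $f(\bn)=x_{\ell(\bn)}$ and $\tf(\bn)=\tx_{\ell(\bn)}$ if $\ell(\bn)\geq0$. Give both the
value $1$ at the remaining sites, which are never used. Then $f$ solves \eqref{cube3} on $D$, and
$\tf$ is an $N$-perturbation of $f$ whose divisors are among those used for $\tx_s$.
We apply Theorem \ref{cubethm} and Lemma \ref{edges}.
\end{proof}

\subsection{Optimality}

The second bound shows where to look for a loss larger than $r$: we need two non-units whose
indices differ by one of the $k_i$. In the rest of this section $a_1=a_2=a_3=1$, and we write
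$\delta_n=\tx_n-x_n$.

\begin{thm}\label{sharp}
Let $p$ be an odd prime. For Somos-6, for Somos-7 and for the cube recurrence, the least
correction factor valid for all unit initial data in $\Q_p$ is exactly $2$.
\end{thm}
\begin{proof}
Let $r\geq1$, $\tau=p^r$ and $N>2r$. For each Somos recurrence we produce an error of valuation
$N-2r$, where $r$ is the largest valuation of a divisor. The case of the cube recurrence then
follows by the lift used in Corollary \ref{GR}.

For Somos-6, start from $(1,2,1+\tau,1,1,-1)$. Then $x_6=\tau$, $x_7=\tau(1+\tau)/2$, and
$x_8\equiv x_9\equiv1$ mod $p$. Make a single error, multiplying the monomial $x_9^2$ by $1+p^N$
in the computation of $x_{12}$. Then
$$\delta_{12}=\frac{p^Nx_9^2}{x_6},\qquad \delta_{13}=\frac{x_8}{x_7}\,\delta_{12}.$$
So $v(\delta_{13})=N-2r$, and the divisors used are $x_0,\dots,x_7$.

For Somos-7, start from $(1,-2,1+\tau,1,1,1,1)$. Then
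$$x_7=\tau,\qquad x_8=-1-\frac{\tau(1+\tau)}2,\qquad x_9=\frac{\tau(1-\tau)}{2(1+\tau)},$$
and $x_{10}\equiv x_{11}\equiv-1$ mod $p$. Multiply the monomial $x_{10}x_{11}$ by $1+p^N$ in the
computation of $x_{14}$. Then
\begin{equation}\label{s7}
\delta_{14}=\frac{p^Nx_{10}x_{11}}{x_7},\qquad \delta_{15}=\frac{x_9}{x_8}\,\delta_{14},\qquad
\delta_{16}=\left(\frac{x_{10}}{x_8}+\frac{x_{11}}{x_9}\right)\delta_{14}.
\end{equation}
So $v(\delta_{16})=N-2r$, and the divisors used are $x_0,\dots,x_9$.
\end{proof}

\begin{example}\label{classical}
Robbins stability also fails when all initial values equal $1$, which is the setting of
\cite{KP}. Let $N\geq3$.

For Somos-7 we have $(x_7,\dots,x_{11})=(3,5,9,17,41)$. With $p=3$, formula \eqref{s7} gives
$v(\delta_{16})=N-3$, whereas $r=v(9)=2$.

For Somos-6 we have $(x_6,\dots,x_{13})=(3,5,9,23,75,421,1103,5047)$. Take $p=5$, and multiply
the monomial $x_8x_{12}$ by $1+5^N$ in the computation of $x_{13}$. Then $\delta=\delta_{13}$
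has valuation $N-1$, and
$$\delta_{14}=\tfrac{23}{9}\,\delta,\qquad \delta_{15}=\tfrac{1838}{69}\,\delta,\qquad
75\,\delta_{16}=\left(421\cdot\tfrac{1838}{69}+1103\cdot\tfrac{23}9+2\cdot5047+\delta\right)\delta.$$
The bracket is congruent to $2$ modulo $5$. So $v(\delta_{16})=N-3$, whereas $r=v(75)=2$.
\end{example}

\section{Discussion and conclusion}

Rounding errors fail to accumulate in these recurrences because they can be transferred to data
that the exact evolution leaves fixed: the quantity $H$ in Section 2, and the form $\omega$ in
Section 3. Each error moves these data by a small amount. By the ultrametric inequality, the
total displacement is no larger than the largest single one. The correction factor counts the
values that can occur together in the denominator of one displacement. For the cube recurrence,
these are the two ends of a side of a lozenge.

The bounds involve only computed values, so they certify a floating point computation after it
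has been run. Suppose, for instance, that a Somos-6 term is computed from unit data with $N$
digits, and that no computed divisor has valuation above $r<N/2$. Then the result is correct
modulo $p^{N-2r}$, whatever its index.

Two cases are not covered. The first is the borderline case $2r=N$; the analogous case $r=N$ is
also excluded from the definition in \cite{KP}. The second is that of integral coefficients
$a_i$ that are not units, where the rescaling in Lemma \ref{edges} no longer preserves
integrality. For fixed nonzero integer coefficients, this concerns only the primes dividing
$a_1a_2a_3$. We do not know whether the factor $2$ persists at those primes. A possible starting
point is the chip $I+c\,(E_{i,i+1}-aE_{i,i-1})$. It satisfies Lemma \ref{yb} with the last term
of \eqref{cube} multiplied by $a$, and at $a=0$ it gives back the cube corner equation of
\cite{DF}.

\begin{thebibliography}{99}

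\bibitem{ACH} J. Alman, C. Cuenca and J. Huang, {\it Laurent phenomenon sequences},
J. Algebraic Combin. {\bf 43} (2016).

\bibitem{BK} J. Buhler (joint work with K. Kedlaya), {\it Robbins $p$-adic stability for Somos
sequences}, preliminary report, AMS meeting abstract 1107-13-488 (2015).

\bibitem{CS} G. Carroll and D. Speyer, {\it The cube recurrence},
Electron. J. Combin. {\bf 11} (2004), R73.

\bibitem{CRV} X. Caruso, D. Roe and T. Vaccon, {\it Tracking $p$-adic precision},
arXiv:1402.7142.

\bibitem{DF} P. Di Francesco, {\it $T$-systems, networks and dimers}, arXiv:1307.0095.

\bibitem{DW} A. Dress and W. Wenzel, {\it A simple proof of an identity concerning Pfaffians of
skew symmetric matrices}, Adv. Math. {\bf 112} (1995).

\bibitem{El} S. Elnitsky, {\it Rhombic tilings of polygons and classes of reduced words in
Coxeter groups}, J. Combin. Theory Ser. A {\bf 77} (1997).

\bibitem{FZ} S. Fomin and A. Zelevinsky, {\it The Laurent phenomenon},
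Adv. Appl. Math. {\bf 28} (2002), arXiv:math/0104241.

\bibitem{HS} A. Henriques and D. Speyer, {\it The multidimensional cube recurrence},
arXiv:0708.2478.

\bibitem{Ked} K. Kedlaya (joint work with J. Buhler), {\it The Robbins phenomenon: $p$-adic
stability of some nonlinear recurrences}, lectures.

\bibitem{KP} K. Kedlaya and J. Propp, {\it In search of Robbins stability},
Adv. Appl. Math. {\bf 34} (2005), arXiv:math/0409535.

\bibitem{LP} T. Lam and P. Pylyavskyy, {\it Electrical networks and Lie theory},
Algebra Number Theory {\bf 9} (2015), arXiv:1103.3475.

\bibitem{LZ} B. Leclerc and A. Zelevinsky, {\it Quasicommuting families of quantum Pl\"ucker
coordinates}, Amer. Math. Soc. Transl. Ser. 2 {\bf 181} (1998).

\bibitem{NS} J. Nimmo and W. Schief, {\it Superposition principles associated with the Moutard
transformation: an integrable discretization of a $(2+1)$-dimensional sine-Gordon system},
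Proc. Roy. Soc. London A {\bf 453} (1997).

\bibitem{Rob} D. Robbins, {\it A conjecture about Dodgson condensation},
Adv. Appl. Math. {\bf 34} (2005).

\end{thebibliography}
\end{document}
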